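\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,esint,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\p}{\partial}

\title[Optimal regularity for Alt--Phillips membranes]{Optimal Regularity for Alt--Phillips Membranes\\ from the Mean Value Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35R35; Secondary 35B65, 49J40}
\keywords{Alt--Phillips problem, multiple membranes, optimal regularity, mean value property}

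\begin{document}
\begin{abstract}
We give a one-page proof of Ma's theorem that minimizers of the Alt--Phillips energy for $N$ ordered membranes are $C^{1,\beta-1}$, where $0<\gamma<1$ is the exponent of the gap potential and $\beta=2/(2-\gamma)$. On a ball of radius $r$, a minimizer is within $Cr^\beta$ of its harmonic replacement on average. Radial mollifiers reproduce harmonic functions, so consecutive dyadic mollifications differ by at most $Cr^\beta$, and a geometric series finishes the proof. No induction on $N$, dichotomy, or Campanato iteration is needed. The estimate requires only the $L^1$ norm and holds under any closed convex constraint. We then deduce that free boundary blowups are nontrivial homogeneous global minimizers.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Suppose a reactant diffuses through a porous catalyst and is consumed at a rate proportional to $u^{\gamma-1}$, where $u$ is its concentration and $0<\gamma<1$. It may then be exhausted on a whole region. Steady states are modeled by nonnegative minimizers of the Alt--Phillips energy $\int(|\nabla u|^2+u^\gamma)$, and the edge of the exhausted region is a free boundary. When several species are converted into one another, their cumulative concentrations form an ordered family $u_1\ge\dots\ge u_N$, and each reaction is driven by one gap $u_i-u_{i+1}$. This led Ma \cite{Ma26b} to a vectorial energy, whose minimizers can be pictured as membranes that may touch but not cross.

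The free boundary theory of \cite{Ma26b} rests on an optimal interior estimate for these minimizers. In this paper we derive that estimate from one energy comparison and the mean value property of harmonic functions.

\subsection{The membranes model}
Let $d\ge1$, $N\ge2$, $0<\gamma<1$ and $w_1,\dots,w_{N-1}>0$. A map $U=(u_1,\dots,u_N)$ is \emph{ordered} if $u_1\ge\dots\ge u_N$. For such maps, set
\[
 \J^{\gamma,G}(U,D)=\int_D\bigl(|\nabla U|^2+W(U)+G(x,U)\bigr)\,dx,
 \qquad
 W(U)=\sum_{i=1}^{N-1}w_i(u_i-u_{i+1})^\gamma .
\]
The perturbation $G$ is measurable in $x$ and, for a.e.\ $x$, satisfies
\[
 G(x,0)=0,\qquad |G(x,A)-G(x,A')|\le K|A-A'|\qquad\text{for all }A,A'\in\R^N .
\]
An ordered $U\in H^1_{\rm loc}(\Omega;\R^N)$ is a \emph{minimizer} in $\Omega$ if $\J^{\gamma,G}(U,B)\le\J^{\gamma,G}(V,B)$ for every ball $B\Subset\Omega$ and every ordered $V\in U+H^1_0(B;\R^N)$. This includes minimizers with prescribed boundary data. The free boundaries are $\Gamma_i(U)=\Omega\cap\p\{u_i>u_{i+1}\}$, and the scaling exponent is
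\[
 \beta=\frac2{2-\gamma}\in(1,2),\qquad \beta\gamma=2\beta-2 .
\]
If $U$ is a minimizer, then so is $r^{-\beta}U(x_0+rx)$, for a perturbation with Lipschitz constant $Kr^{2-\beta}$. It therefore suffices to work in $B_1$.

\subsection{Background and related work}
For the scalar problem, optimal regularity is due to Phillips \cite{Phi83}; see also \cite{AP86}. Ordered membranes were studied for $\gamma=1$ by Savin and Yu \cite{SY19}, and for $\gamma=0$ by De Silva and Savin \cite{DSS24}. Ma's proof for $0<\gamma<1$ \cite[Sections~2--3]{Ma26b} extends the scalar argument of \cite{Ma26a}, which adapts a dichotomy from \cite{DS20}. It passes through a H\"older estimate, the dichotomy, a Harnack inequality, a splitting into separated blocks, and an induction on $N$.

The work closest to ours is that of Giaquinta and Giusti \cite{GG84}, who obtained the exponent $\beta-1$ for unconstrained minimizers with a $\gamma$-H\"older potential. Ziganshina \cite{Zig26} recently carried their method over to constraint maps. Our Lemma~\ref{lem:replacement} is their comparison estimate. It applies here because harmonic replacement preserves the ordering, a fact also used in \cite{Ma26b}. One could continue along their lines, using the excess decay of harmonic functions, an iteration lemma, Campanato's embedding, and a Caccioppoli inequality to start the iteration. We replace these four tools by a telescoping sum of mollifications. Both devices are classical in Schauder theory: mollification in Trudinger's proof \cite{Tru86}, and summation over dyadic scales in Littlewood--Paley theory and in Wang's proof \cite{Wan06}. Our contribution is to combine them with the comparison estimate.

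For the blowups we use the maximum principle argument for non-degeneracy from the obstacle problem \cite{Caf98}, and Weiss's comparison with a homogeneous extension \cite{Wei99}. The reduction to a contact block and the almost monotonicity formula follow \cite{Ma26b}, in shortened form.

\subsection{Main results}
We prove the following for arbitrary positive weights and Lipschitz perturbations. No result of the papers above is used in the proofs.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item \emph{Optimal regularity.} Minimizers satisfy an interior $C^{1,\beta-1}$ estimate (Theorem~\ref{thm:main}). It contains \cite[Theorem~3.1]{Ma26b}, with the $L^1$ norm in place of the $L^2$ norm and with explicit dependence on $K$ and the weights. The proof occupies Sections~\ref{sec:prelim} and~\ref{sec:reg}.
\item \emph{Blowups.} At a free boundary point, take the membranes in contact there and subtract their mean. Every blowup of this map is a nontrivial $\beta$-homogeneous global minimizer with $G=0$ (Theorem~\ref{thm:blowup}). This contains \cite[Theorem~5.4]{Ma26b}.
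\end{enumerate}
Together these give the first main result of \cite{Ma26b} in full. The further results of that paper, on concave weights and on one-dimensional cones, are not treated here.

\subsection*{AI Disclosure}
This paper was written by an AI model.

\section{Preliminaries}\label{sec:prelim}

In this section we record three elementary facts. Throughout, $|\cdot|$ is the Euclidean norm and $B=B_r(x)$ is a ball.

\subsection{The potential}
We have $|s^\gamma-t^\gamma|\le|s-t|^\gamma$ for $s,t\ge0$, and corresponding gaps of two vectors $A,A'$ differ by at most $\sqrt2\,|A-A'|$. Hence, for ordered $A,A'\in\R^N$,
\begin{equation}\label{eq:holder}
 |W(A)-W(A')|\le L|A-A'|^\gamma,\qquad L:=2\sum_{i=1}^{N-1}w_i .
\end{equation}

\subsection{Harmonic replacement}
Let $U\in H^1(B;\R^N)$ be ordered, and let $H\in U+H_0^1(B;\R^N)$ be harmonic. Then $H$ is ordered, because each $h_i-h_{i+1}$ is harmonic with nonnegative trace. Poincar\'e's inequality and the orthogonality of $\nabla H$ and $\nabla(U-H)$ give
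\begin{equation}\label{eq:poincare}
 \int_B|U-H|^2\le4r^2\int_B|\nabla(U-H)|^2=4r^2\int_B\bigl(|\nabla U|^2-|\nabla H|^2\bigr).
\end{equation}

\subsection{The mean value property}
Fix a radial $\phi\in C_c^\infty(B_1)$ with $\phi\ge0$ and $\int\phi=1$, and put
\[
 \phi_r=r^{-d}\phi(\cdot/r),\qquad \psi_r=\phi_{r/2}-\phi_r .
\]
If $H$ is harmonic in $B$, then $H*\phi_{r/2}=H=H*\phi_r$ near the center $x$. So $H*\psi_r$ vanishes near $x$, and
\begin{equation}\label{eq:mvp}
 \int_BD^j\psi_r(x-y)\,H(y)\,dy=0\qquad\text{for all }j\ge0 .
\end{equation}

\section{Optimal regularity}\label{sec:reg}

In this section, $U$ is a minimizer of $\J^{\gamma,G}$ in $B_1$, and $C$ denotes constants depending only on $d$ and $\gamma$.

\begin{theorem}\label{thm:main}
Let $U\in L^1(B_1;\R^N)$ be a minimizer of $\J^{\gamma,G}$ in $B_1$. Then
\begin{equation}\label{eq:main}
 \|U\|_{C^{1,\beta-1}(\overline{B_{1/2}})}\le C\bigl(\|U\|_{L^1(B_1)}+M\bigr),
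 \qquad M:=(8L)^{1/(2-\gamma)}+8K .
\end{equation}
In particular,
$\|U\|_{C^{1,\beta-1}(\overline{B_{1/2}})}\le C(d,N,\gamma,K,\max_iw_i)\,\bigl(1+\|U\|_{L^2(B_1)}\bigr)$.
\end{theorem}

\subsection{Comparison with the harmonic replacement}
Minimality enters only through the next lemma.

\begin{lemma}\label{lem:replacement}
Let $H$ be the harmonic replacement of $U$ in $B=B_r(x)\Subset B_1$. Then
\[
 \sigma:=\Bigl(\fint_B|U-H|^2\Bigr)^{1/2}\le Mr^\beta .
\]
\end{lemma}

\begin{proof}
Since $H$ is ordered, $\J^{\gamma,G}(U,B)\le\J^{\gamma,G}(H,B)$. By \eqref{eq:poincare}, \eqref{eq:holder} and Jensen's inequality,
\[
 \sigma^2\le4r^2\fint_B\bigl(L|U-H|^\gamma+K|U-H|\bigr)\le4r^2\bigl(L\sigma^\gamma+K\sigma\bigr).
\]
Thus $\sigma^2\le8Lr^2\sigma^\gamma$ or $\sigma^2\le8Kr^2\sigma$. In the first case $\sigma\le(8L)^{1/(2-\gamma)}r^\beta$. In the second, $\sigma\le8Kr^2\le8Kr^\beta$.
\end{proof}

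\subsection{Summation over scales}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r_k=2^{-k}$ and $V_k=U*\psi_{r_k}$ for $k\ge2$. Since $U*\phi_r\to U$ in $L^1(B_{3/4})$ as $r\downarrow0$, telescoping gives
\begin{equation}\label{eq:series}
 U=U*\phi_{1/4}+\sum_{k\ge2}V_k\qquad\text{in }L^1(B_{3/4}).
\end{equation}
The first term has $C^2(B_{3/4})$ norm at most $C\|U\|_{L^1(B_1)}$, so it remains to estimate the series.

\emph{Step 1.} Let $x\in B_{3/4}$, and let $H$ be the harmonic replacement of $U$ in $B_{r_k}(x)$. For $j=0,1,2$ we have $|D^j\psi_r|\le Cr^{-d-j}$. Hence \eqref{eq:mvp} and Lemma~\ref{lem:replacement} give
\begin{equation}\label{eq:piece}
 |D^jV_k(x)|=\Bigl|\int_{B_{r_k}(x)}D^j\psi_{r_k}(x-y)\,(U-H)(y)\,dy\Bigr|
 \le Cr_k^{-j}\fint_{B_{r_k}(x)}|U-H|\le CMr_k^{\beta-j}.
\end{equation}

\emph{Step 2.} Since $\beta>1$, the series in \eqref{eq:series} converges in $C^1(B_{3/4})$, with norm at most $CM$. Let $x,y\in B_{3/4}$ with $\delta=|x-y|>0$. We apply \eqref{eq:piece} with $j=1$ when $r_k\le\delta$, and with $j=2$ when $r_k>\delta$. Since $1<\beta<2$,
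\[
 \sum_{k\ge2}|\nabla V_k(x)-\nabla V_k(y)|
 \le CM\Bigl(\sum_{r_k\le\delta}r_k^{\beta-1}+\delta\sum_{r_k>\delta}r_k^{\beta-2}\Bigr)
 \le CM\delta^{\beta-1}.
\]
This proves \eqref{eq:main}.
\end{proof}

\begin{remark}
The ordering was used only to make $H$ admissible. Harmonic replacement preserves every closed half-space of $\R^N$, and hence every closed convex set. So \eqref{eq:main} holds, with the same proof, for minimizers of $\int(|\nabla U|^2+F(x,U))$ among maps into any closed convex set, provided that $F(x,U)$ is locally integrable and $|F(x,A)-F(x,A')|\le L|A-A'|^\gamma+K|A-A'|$ on that set.
\end{remark}

\section{Non-degeneracy}\label{sec:nondeg}

In this section and the next, $U$ is a minimizer in $B_1$ and $0\in\Gamma_i(U)$. By Theorem~\ref{thm:main} and scaling, $U\in C^{1,\beta-1}_{\rm loc}(B_1)$. Constants $C$ may now depend on $U$.

Let $I=\{j:u_j(0)=u_i(0)\}=\{k,\dots,k+m-1\}$ be the maximal contact block. It contains $i$ and $i+1$. Let $P$ be the orthogonal projection of $\R^m$ onto the vectors of zero mean, and set
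\[
 U^I=(u_j)_{j\in I},\qquad Z=PU^I,\qquad Z_r(x)=r^{-\beta}Z(rx).
\]
The unperturbed energy of the block is
\[
 \E(V,D)=\int_D\bigl(|\nabla V|^2+W_I(V)\bigr),\qquad
 W_I(V)=\sum_{j=1}^{m-1}w_{k+j-1}(v_j-v_{j+1})^\gamma .
\]
The gaps inside $I$ are nonnegative and vanish at $0$, so their gradients vanish there too. Since $Z$ is a linear function of these gaps,
\begin{equation}\label{eq:growth}
 |Z(x)|\le C|x|^\beta,\qquad|\nabla Z(x)|\le C|x|^{\beta-1}\qquad\text{in }B_{1/2}.
\end{equation}

We first show that $Z$ almost minimizes $\E$.

\begin{lemma}\label{lem:block}
There are $\rho\in(0,1/2)$ and $\kappa,K'>0$ such that
\[
 \E(Z,B_r)\le\E(V,B_r)+K'\int_{B_r}|V-Z|
\]
whenever $0<r\le\rho$ and $V\in Z+H_0^1(B_r;\R^m)$ is ordered with $|V-Z|\le\kappa$.
\end{lemma}

\begin{proof}
At most two gaps separate $I$ from the other membranes. Choose $\rho$ and $\kappa$ so that these outer gaps are at least $2\kappa$ in $B_\rho$. In $B_r$, replace $U^I$ by
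\[
 U^I+P(V-Z)=PV+(U^I-Z),
\]
and keep the other membranes fixed. The gaps inside $I$ become those of $V$. Each membrane moves by at most $|V-Z|\le\kappa$, so the outer gaps stay at least $\kappa$ and the new map is ordered.

Since $U^I-Z$ is parallel to $(1,\dots,1)$, the Dirichlet density changes by $|\nabla PV|^2-|\nabla Z|^2\le|\nabla V|^2-|\nabla Z|^2$. The term $G$ and the potentials of the outer gaps change by at most $K'|V-Z|$ in total, where $K'=K+L\kappa^{\gamma-1}$. The claim follows from the minimality of $U$.
\end{proof}

We will also use the rescaled form of the lemma. Given $R,T>0$, for all sufficiently small $r$,
\begin{equation}\label{eq:almost}
 \E(Z_r,B_R)\le\E(V,B_R)+K'T|B_R|\,r^{2-\beta}
\end{equation}
for every ordered $V\in Z_r+H_0^1(B_R;\R^m)$ with $|V-Z_r|\le T$.

\begin{proposition}\label{prop:nondeg}
There is $c=c(d,m,\gamma,\min_jw_j)>0$ such that $\max_{\p B_r}|Z|\ge cr^\beta$ for all small $r>0$.
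\end{proposition}

\begin{proof}
\emph{Step 1.} Put $v=|Z|$, and let $0\le\varphi\in C_c^\infty(B_\rho\cap\{v>0\})$. For small $t>0$, Lemma~\ref{lem:block} applies to $V=(1-t\varphi v^{-\gamma})Z$. Dividing by $t$ and letting $t\downarrow0$ gives
\[
 2\int\nabla Z\cdot\nabla(\varphi v^{-\gamma}Z)+\gamma\int\varphi v^{-\gamma}W_I(Z)\le K'\int\varphi v^{1-\gamma}.
\]
Since $|\nabla v|\le|\nabla Z|$,
\[
 2\nabla Z\cdot\nabla(\varphi v^{-\gamma}Z)
 =\beta\nabla v^{2-\gamma}\cdot\nabla\varphi+2\varphi v^{-\gamma}\bigl(|\nabla Z|^2-\gamma|\nabla v|^2\bigr)
 \ge\beta\nabla v^{2-\gamma}\cdot\nabla\varphi .
\]
Put $\underline w=\min_jw_j$. Subadditivity and zero mean give $W_I(Z)\ge\underline w\,(z_1-z_m)^\gamma\ge\underline w\,m^{-\gamma/2}v^\gamma$. Hence
\[
 \beta\Delta v^{2-\gamma}\ge\gamma\underline w\,m^{-\gamma/2}-K'v^{1-\gamma}\qquad\text{weakly in }B_\rho\cap\{v>0\}.
\]
Since $v(0)=0$, for small $r$ we obtain $\Delta v^{2-\gamma}\ge2dc_0$ in $B_r\cap\{v>0\}$, where $c_0=\gamma\underline w\,m^{-\gamma/2}/(4d\beta)$.

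\emph{Step 2.} Let $y\in B_r$ with $v(y)>0$. The function $v(x)^{2-\gamma}-c_0|x-y|^2$ is subharmonic in $B_r\cap\{v>0\}$, positive at $y$, and nonpositive on $\{v=0\}$. By the maximum principle it is positive at some point of $\p B_r$. Therefore $\max_{\p B_r}v^{2-\gamma}\ge c_0(r-|y|)^2$. Since $0\in\Gamma_i(U)$, we may let $y\to0$, which gives the claim with $c=c_0^{1/(2-\gamma)}$.
\end{proof}

\begin{remark}
Since $Z$ and $\nabla Z$ vanish at $0$, Proposition~\ref{prop:nondeg} shows that $U$ is not $C^{1,\alpha}$ near $0$ for any $\alpha>\beta-1$. The exponent in Theorem~\ref{thm:main} is thus sharp at every free boundary point.
\end{remark}

\section{Weiss monotonicity and blowups}\label{sec:blowups}

In this section we keep the notation of Section~\ref{sec:nondeg} and put $a=d+2\beta-2$.

\subsection{Weiss formula}
For $0<r<1/2$, define
\[
 \W(r)=\E(Z_r,B_1)-\beta\int_{\p B_1}|Z_r|^2 .
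\]
This function is $C^1$ because $Z$ is, and it is bounded by \eqref{eq:growth}.

\begin{proposition}\label{prop:weiss}
For all small $r>0$,
\begin{equation}\label{eq:weiss}
 r\W'(r)\ge\int_{\p B_1}|\p_\nu Z_r-\beta Z_r|^2-Cr^{2-\beta}.
\end{equation}
Consequently, $|x|^{-d-2\beta}\,|x\cdot\nabla Z-\beta Z|^2$ is integrable near $0$.
\end{proposition}

\begin{proof}
We have $\E(Z_r,B_1)=r^{-a}\E(Z,B_r)$, and $r\p_rZ_r=\p_\nu Z_r-\beta Z_r$ on $\p B_1$. Therefore
\[
 r\W'(r)=-a\,\E(Z_r,B_1)+\int_{\p B_1}\Bigl(|\nabla Z_r|^2+W_I(Z_r)-2\beta Z_r\cdot\p_\nu Z_r+2\beta^2|Z_r|^2\Bigr).
\]
The homogeneous extension $\widehat Z_r(x)=|x|^\beta Z_r(x/|x|)$ is ordered, and polar coordinates give
\[
 a\,\E(\widehat Z_r,B_1)=\int_{\p B_1}\Bigl(|\nabla Z_r|^2-|\p_\nu Z_r|^2+\beta^2|Z_r|^2+W_I(Z_r)\Bigr).
\]
Combining the two identities,
\[
 r\W'(r)=a\bigl(\E(\widehat Z_r,B_1)-\E(Z_r,B_1)\bigr)+\int_{\p B_1}|\p_\nu Z_r-\beta Z_r|^2 .
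\]
By \eqref{eq:growth}, $|\widehat Z_r-Z_r|\le C$ in $B_1$, so \eqref{eq:almost} gives \eqref{eq:weiss}. Now divide \eqref{eq:weiss} by $r$ and integrate. Since $\W$ is bounded and $r^{1-\beta}$ is integrable at $0$, the last assertion follows.
\end{proof}

\subsection{Homogeneous blowups}

\begin{theorem}\label{thm:blowup}
Every sequence $r_j\downarrow0$ has a subsequence along which $Z_{r_j}\to Z_0$ in $C^1_{\rm loc}(\R^d;\R^m)$. The limit $Z_0\in C^{1,\beta-1}_{\rm loc}(\R^d;\R^m)$ is ordered, has zero mean, is $\beta$-homogeneous, and minimizes $\E$ in $\R^d$. Moreover, $0\in\p\{|Z_0|>0\}$.
\end{theorem}

If $U$ has zero mean and $0\in\p\{|U|>0\}$, then $U(0)=0$ and $0\in\Gamma_i(U)$ for some $i$. In that case $I=\{1,\dots,N\}$ and $Z=U$, and we recover \cite[Theorem~5.4]{Ma26b}.

\begin{proof}
\emph{Step 1.} The seminorm $[\nabla Z]_{C^{0,\beta-1}}$ is invariant under the rescaling, and $Z_r$, $\nabla Z_r$ vanish at $0$. So the Arzel\`a--Ascoli theorem gives a subsequential limit $Z_0\in C^{1,\beta-1}_{\rm loc}$, which is ordered and has zero mean. By Proposition~\ref{prop:nondeg}, $\max_{\p B_s}|Z_0|\ge cs^\beta$ for every $s>0$. Since $Z_0(0)=0$, we get $0\in\p\{|Z_0|>0\}$.

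\emph{Step 2.} For every $R>0$, Fatou's lemma, scaling and Proposition~\ref{prop:weiss} give
\[
 \int_{B_R}\frac{|x\cdot\nabla Z_0-\beta Z_0|^2}{|x|^{d+2\beta}}\,dx
 \le\liminf_{j\to\infty}\int_{B_{Rr_j}}\frac{|x\cdot\nabla Z-\beta Z|^2}{|x|^{d+2\beta}}\,dx=0 .
\]
Hence $Z_0$ is $\beta$-homogeneous.

\emph{Step 3.} Let $V\in Z_0+H_0^1(B_R;\R^m)$ be ordered. For $T>\sup_{B_R}|Z_0|$, the truncation $V\min\{1,T/|V|\}$ is ordered, has the same trace, and has no larger gradient or gaps. So we may assume that $V$ is bounded. Extend $V$ by $Z_0$, and choose $\zeta\in C_c^\infty(B_{2R})$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_R$. The maps
\[
 \zeta V+(1-\zeta)Z_{r_j}=V+(1-\zeta)(Z_{r_j}-Z_0)
\]
are ordered and agree with $Z_{r_j}$ on $\p B_{2R}$. They converge to $V$ in $H^1(B_{2R})$ and uniformly on $B_{2R}$. Using them in \eqref{eq:almost} on $B_{2R}$ and letting $j\to\infty$, we obtain $\E(Z_0,B_{2R})\le\E(V,B_{2R})$. The contributions from outside $B_R$ cancel, and $R$ is arbitrary, so $Z_0$ is a minimizer in $\R^d$.
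\end{proof}

\end{document}
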